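\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,hyperref}
\usepackage[letterpaper,centering,text={6in,9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\dlog}{dlog}

\title[Mirror surfaces over the sphere spectrum]{Log Calabi--Yau mirror surfaces over the sphere spectrum}
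\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We determine which of the log Calabi--Yau surfaces that appear as
  mirrors in the Hacking--Keating equivalence are defined over the
  sphere spectrum. Such a surface underlies a flat spectral scheme
  exactly when it is acyclic, meaning that it has a toric model whose
  blown-up rays lie in an open half-plane. For instance, the mirror to
  the complement of a nodal anticanonical curve in a del Pezzo surface
  is defined over the sphere if and only if the degree is at least
  five. The lifts are built one prime at a time, by perturbing cluster
  coordinates by $p$-th powers until they become \'etale toric
  coordinates. We also show that every connective ring spectrum whose
  homology is the endomorphism ring of a tilting bundle on an acyclic
  surface is Morita equivalent to such a lift. The construction of
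  lifts extends to acyclic cluster algebras with principal coefficients
  in every rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $Y$ be a smooth projective rational surface over $\C$, and let $D$
be a singular nodal anticanonical curve on it. Suppose that the
\emph{period point} of $(Y,D)$ is trivial, that is, every line bundle on
$Y$ of degree zero on each component of $D$ is trivial on $D$. Hacking
and Keating \cite{hk} construct a Weinstein four-manifold $U^\vee$
together with an equivalence
\begin{equation}
  \label{eq:hms}
  D^b\mathcal{W}(U^\vee) \simeq \Perf(U), \qquad U = Y\setminus D,
\end{equation}
where $\mathcal{W}$ is the wrapped Fukaya category. Floer homotopy
theory aims to refine the left-hand side to a category linear over the
sphere spectrum $\Sph$. One may then ask whether the mirror $U$ is
itself defined over $\Sph$, so that \eqref{eq:hms} has a chance of
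holding there. Toric varieties are defined over $\Sph$, and for them
Bai and Hu \cite{bai-hu} prove a spherical form of mirror symmetry. In
this article we answer the question for all of the surfaces in
\eqref{eq:hms}.

\subsection{Summary of results}
\label{sec:summary}

A \emph{flat lift} of a scheme $X$, flat over $\Z$, is a spectral scheme
$(X,\cR)$ with $\pi_0\cR = \cO_X$ such that the natural maps
$\cO_X\otimes\pi_i\Sph \to \pi_i\cR$ are isomorphisms for all $i$. Here
$\cR$ is a sheaf of $E_\infty$-rings on the Zariski space of $X$. Smooth
schemes are always taken to be separated and of finite type.

A toric model of $(Y,D)$ is recorded by a \emph{seed}
$\Sigma = \{(v_j,k_j)\}$, in which $v_j\in\Z^2$ generates a ray of the
fan and $k_j\geq 1$ is the number of blowups on the corresponding toric
divisor. We call the seed \emph{acyclic} if all the $v_j$ lie in an open
half-plane, and we call $(Y,D)$ acyclic if it has a toric model with an
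acyclic seed. See section \ref{sec:surfaces} for details.

\begin{theorem}
  \label{thm:main}
  Let $(Y,D)$ have trivial period point, and let $U = Y\setminus D$. The
  following are equivalent.
  \begin{enumerate}
  \item The pair $(Y,D)$ is acyclic.
  \item The surface $U$ is the complex fiber of a smooth $\Z$-scheme that
    has a flat lift.
  \item For some $N\geq 1$, the surface $U$ is the complex fiber of a
    smooth $\Z[1/N]$-scheme that has a flat lift.
  \end{enumerate}
  In \textup{(2)} one may take the standard integral model $U_\Sigma$ of
  any acyclic seed of $(Y,D)$.
\end{theorem}

Let us indicate where the familiar examples fall. If $D$ is irreducible
with $D^2 = d>0$, then $U$ is mirror to the complement of a nodal
anticanonical curve in a del Pezzo surface of degree $d$. It is defined
over $\Sph$ exactly when $d\geq 5$. The mirror to a cubic surface minus a
triangle of lines is not defined over $\Sph$. Neither is the complement
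of a fiber of type $I_d$ in a rational elliptic surface, which is mirror
to a del Pezzo surface minus a smooth anticanonical curve \cite{ako}.

The lifts in Theorem \ref{thm:main} are not obtained by gluing copies of
the spherical torus $\Spec\Sph[\Z^2]$ along cluster transformations. In
fact no lift of a non-toric $U_\Sigma$ restricts to the standard one on
its torus chart (Remark \ref{rem:not-standard}). Our second result shows
that this has no effect on the category of perfect complexes. For an
acyclic seed, $U_\Sigma$ carries a tilting bundle $P$
(Lemma \ref{lem:tilting}).

\begin{theorem}
  \label{thm:unique}
  Let $\Sigma$ be an acyclic seed, $\cU$ any flat lift of $U_\Sigma$, and
  $P$ a tilting bundle on $U_\Sigma$. Let $R$ be a connective $E_1$-ring
  whose homology ring $H_*(R;\Z)$ is $\End(P)$, concentrated in degree
  zero. Then
  \begin{equation}
    \Perf(R)\simeq \Perf(\cU).
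  \end{equation}
  If all $k_j = 1$, then $U_\Sigma$ is affine, and for $P=\cO$ the ring
  spectrum $R$ underlies an $E_\infty$-ring.
\end{theorem}

In the application to mirror symmetry, $R$ is the wrapped Floer spectrum
of a Lagrangian mirror to $P$. The theorem says that a connective
refinement of integral mirror symmetry is automatically an equivalence
with a commutative spectral scheme. We do not construct Floer spectra
here, and we do not prove the integral form of \eqref{eq:hms}. These
enter only through the hypothesis on $R$, and Theorem \ref{thm:main} is
independent of them.

Our construction of lifts is not limited to dimension two.

\begin{theorem}
  \label{thm:cluster}
  Let $A$ be the cluster algebra over $\Z$ of an acyclic
  skew-symmetrizable exchange matrix, with principal coefficients and
  with the coefficients inverted. Then $A = \pi_0 R$ for an
  $E_\infty$-ring $R$ that is flat over $\Sph$.
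\end{theorem}

The lifts are constructed in section \ref{sec:lifts}, and the
obstructions occupy section \ref{sec:obstructions}. Theorems
\ref{thm:unique} and \ref{thm:cluster} are proved in sections
\ref{sec:unique} and \ref{sec:cluster}.

\subsection{Context and related work}
\label{sec:context}

\subsubsection{Coefficients in mirror symmetry}
The equivalence \eqref{eq:hms} is stated over $\C$ in \cite{hk}, and
Varolgunes \cite{varolgunes} treats arbitrary fields. Spectral
refinements of Floer theory go back to Cohen--Jones--Segal \cite{cjs};
see \cite{large,abouzaid-blumberg} for recent foundations. The closest
predecessor of this article is \cite{bai-hu}, which lifts the
coherent--constructible correspondence for toric varieties to $\Sph$. In
that case the spectral scheme is supplied by spherical monoid rings. For
a log Calabi--Yau surface there is no such evident candidate.

\subsubsection{Lifts of Frobenius}
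It is well known that a flat lift to $\Sph$ induces a lift of Frobenius at
every prime \cite{mcclure,hopkins,antieau}. For projective varieties this
is very restrictive, as shown by Buch--Thomsen--Lauritzen--Mehta
\cite{btlm} and Achinger--Witaszek--Zdanowicz \cite{awz}. The
obstructions in section \ref{sec:obstructions} adapt their methods to
open surfaces. In particular, the compatibility of a lift of Frobenius
with a negative curve is an idea taken from \cite{awz}. A lift of
Frobenius does not by itself supply an $E_\infty$-structure, so the
existence statements need a different argument. The one we give rests on
adding a $p$-th power to a function, which changes its divisor without
changing its differential. This device is familiar from the construction
of \'etale covers of affine space in characteristic $p$ \cite{kedlaya}.

\subsubsection{Anticanonical pairs}
We use the Torelli theorem of Gross--Hacking--Keel \cite{ghk}. The case
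division in section \ref{sec:proof-main} is standard in the theory of
anticanonical pairs \cite{friedman}, and it parallels Mandel's
classification of cluster varieties of rank two \cite{mandel}.

\section{The mirror surfaces}
\label{sec:surfaces}

\subsection{Toric models}
\label{sec:toric-models}

A \emph{corner blowup} of $(Y,D)$ is the blowup of a node of $D$, with the
reduced total transform as the new boundary. It changes neither $U$ nor
the triviality of the period point. An \emph{interior blowup} is the
blowup of a smooth point of $D$, with the strict transform as the new
boundary. After some corner blowups, every pair is an iterated interior
blowup of a toric pair, and such a presentation is called a \emph{toric
model}. Each deformation class contains a unique pair with trivial period
point, up to isomorphism. Given any toric model in the class, this pair is
obtained by performing all the interior blowups at the point $-1$ of the
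respective boundary component \cite{ghk}, \cite[\S 2]{hk}.

This recipe makes sense over $\Z$, and we need it in coordinates. Let $M$
be a lattice of rank two, whose elements we identify with monomials on
$T = \Spec\Z[M]$. A seed $\Sigma = \{(v_j,k_j)\}_{j=1}^r$ consists of
distinct primitive vectors $v_j$ in the dual lattice and integers
$k_j\geq 1$. For each $j$ choose a basis $u_j,t_j$ of $M$ with
$\langle u_j,v_j\rangle = 1$ and $\langle t_j,v_j\rangle = 0$.

The minimal resolution of $\{uw = s^k\}$ is covered by $k$ affine planes
over $\Z$, with coordinates
\begin{equation}
  \label{eq:charts}
  a_i = u/s^i, \qquad b_i = s^{i+1}/u, \qquad 0\leq i<k.
\end{equation}
Thus $s = a_ib_i$ and $u = a_i^{i+1}b_i^i$. Let $U_j$ be the open subset
$\{s\neq 1\}$ of this resolution, where $k = k_j$, $u = u_j$ and
$s = 1+t_j$. The locus $\{u_j\neq 0\}$ in $U_j$ is $T$, and we write
$Z_j = \{u_j = 0\}$ for its complement. Every point of $Z_j$ lies on the
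axis $\{a_i = 0\}$ of one of the charts \eqref{eq:charts}.

\begin{definition}
  The scheme $U_\Sigma$ is obtained by gluing $U_1,\dots,U_r$ along $T$.
  If the seed is empty, $U_\Sigma = T$.
\end{definition}

The charts \eqref{eq:charts} are those of the iterated blowup that miss
the strict transform of the boundary. Hence $U_\Sigma$ is smooth and
quasi-projective over $\Z$, and its complex fiber is $U$. The torus is
dense in every fiber. The form $\Omega = \dlog u_j\wedge\dlog t_j$ is
independent of $j$ up to sign. It equals $\pm da_i\wedge db_i/t_j$ in the
charts \eqref{eq:charts}, so it is regular and nowhere vanishing on
$U_\Sigma$.

\subsection{Functions on acyclic surfaces}

Acyclicity is used only to separate the loci $Z_j$ by regular functions.

\begin{lemma}
  \label{lem:separate}
  If $\Sigma$ is acyclic, there are $e_1,\dots,e_r\in\cO(U_\Sigma)$ such
  that $e_j - 1\in u_j\cO(U_j)$, and $e_j\in u_l\cO(U_l)$ for $l\neq j$.
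\end{lemma}

\begin{proof}
  Number the $v_j$ in angular order within the half-plane. After replacing
  $t_j$ by $t_j^{-1}$ if necessary, which does not change $U_j$, we have
  $\langle t_j,v_l\rangle>0$ for $l<j$ and $\langle t_j,v_l\rangle<0$ for
  $l>j$. On $U_l$, the monomial $t_j$ is a unit times
  $u_l^{\langle t_j,v_l\rangle}$.

  We construct regular functions $G_{r+1},\dots,G_1$ such that $G_j$
  vanishes on $Z_l$ for $l\geq j$ and $G_j-1$ vanishes on $Z_l$ for $l<j$.
  Put $G_{r+1}=1$ and $G_j = (1+t_j)G_{j+1}^c$. For $l<j$ both factors equal
  $1$ on $Z_l$. For $l=j$ the first factor vanishes on $Z_j$. For $l>j$ the
  zero of $G_{j+1}^c$ along $Z_l$ outweighs the pole of $t_j$ once $c$ is
  large.

  The difference $e = G_{j+1}-G_j$ equals $1$ on $Z_j$ and $0$ on the other
  $Z_l$. Then $e_j = 1-(1-e^c)^c$ has the required divisibility for large
  $c$.
\end{proof}

A vector bundle $P$ is \emph{tilting} if it generates the derived category
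of quasi-coherent sheaves and $\Ext^i(P,P)=0$ for $i>0$.

\begin{lemma}
  \label{lem:tilting}
  If $\Sigma$ is acyclic, then $U_\Sigma$ has a tilting bundle, and
  quasi-coherent sheaves on $U_\Sigma$ have no cohomology in degrees
  greater than one. If all $k_j=1$, then $U_\Sigma$ is affine.
\end{lemma}

\begin{proof}
  Let $f\colon U_\Sigma\to X = \Spec\cO(U_\Sigma)$ be the natural map.
  Choose a monomial $x$ that pairs positively with every $v_j$. It is a
  regular function with zero locus $\bigcup Z_j$. The function
  $1-\sum e_j$ vanishes on this locus, so some power of it is divisible
  by $x$. Hence $x,e_1,\dots,e_r$ generate the unit ideal.

  Over $\{x\neq 0\}$ the map $f$ is an isomorphism. The preimage of
  $\{e_j\neq 0\}$ lies in $U_j$, so over this set $f$ is a restriction of
  the resolution of $\{uw=s^{k_j}\}$. It follows that $X$ is of finite
  type, and that $f$ is proper with fibers of dimension at most one and
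  $Rf_*\cO=\cO$. This gives the bound on cohomology, and $f$ is an
  isomorphism when all $k_j=1$. As $U_\Sigma$ is quasi-projective, $f$ is
  projective. A scheme with such a morphism to a noetherian affine scheme
  has a tilting bundle, by Van den Bergh \cite[Theorem A and \S 3.2]{vdb}.
\end{proof}

\section{Construction of the lifts}
\label{sec:lifts}

A scheme that is \'etale over a toric one has a flat lift. We first show
that it is enough to have such a structure near each fiber over a prime,
with no compatibility between different primes. We then produce these
structures on acyclic surfaces.

\subsection{Toric coordinates at a prime}

Let $X$ be an integral scheme, smooth of relative dimension $n$ over $\Z$,
with function field $K$. Let $M$ be a lattice of rank $n$.

\begin{definition}
  \label{def:toric}
  A homomorphism $\chi\colon M\to K^\times$ is \emph{toric at} $q\in X$ if
  $M$ has a basis $m_1,\dots,m_n$ such that the $\chi(m_i)$ are regular at
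  $q$ and define a map to $\Aff^n_\Z$ that is \'etale at $q$.
\end{definition}

\begin{lemma}
  \label{lem:toric-locus}
  The open set $V\subset X$ on which $\chi$ is toric has a flat lift.
\end{lemma}

\begin{proof}
  For $q\in V$, take a basis as in Definition \ref{def:toric}. Let
  $\sigma(q)$ be the cone spanned by those dual basis vectors $m_i^*$ for
  which $\chi(m_i)$ vanishes at $q$. These vanishing functions generate
  distinct prime ideals of the local ring. Therefore
  \begin{equation}
    \sigma(q)^\vee\cap M = \{m\in M\mid \chi(m)\text{ is regular at }q\},
  \end{equation}
  and $\sigma(q)$ does not depend on the basis. Near $q$, the homomorphism
  $\chi$ defines an \'etale map to $\Spec\Z[\sigma(q)^\vee\cap M]$, and for
  $q'$ near $q$ the cone $\sigma(q')$ is a face of $\sigma(q)$.

  Only finitely many cones occur. Glue the corresponding affine toric
  schemes along the open subsets belonging to their common faces. The
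  result is a toric scheme $X'$, which need not be separated, and the local
  maps combine to an \'etale map $V\to X'$. The spectral schemes
  $\Spec\Sph[\sigma^\vee\cap M]$ are strictly functorial for inclusions of
  faces, so they glue in the same way to a flat lift of $X'$. \'Etale
  algebras over an $E_\infty$-ring $B$ are equivalent to \'etale algebras
  over $\pi_0B$ \cite[Theorem 7.5.0.6]{ha}. Hence $V\to X'$ lifts to an
  \'etale map of spectral schemes, whose source is flat over $\Sph$.
\end{proof}

\begin{proposition}
  \label{prop:primes}
  Suppose that for each prime $p$ there is a homomorphism
  $\chi\colon M\to K^\times$ that is toric at every point of the fiber
  $X_{\mathbb{F}_p}$. Then $X$ has a flat lift.
\end{proposition}

\begin{proof}
  Lemma \ref{lem:toric-locus} gives, for each $p$, a flat lift $\cR_p$ of an
  open set $V_p$ containing $X_{\mathbb{F}_p}$. For an affine open subset
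  $W=\Spec A$ of $X$, let $\widehat{\cR}_p(W)$ be the $p$-completion of
  $\cR_p(W\cap V_p)$. This is an $E_\infty$-ring, functorial in $W$.

  The closed set $W\setminus V_p$ misses the fiber over $p$, so there is
  $g\in 1+pA$ with $\Spec A[1/g]\subset V_p$. The sheaf $\cR_p/p$ is
  supported on that fiber. Hence $\widehat{\cR}_p(W)$ is also the
  $p$-completion of $\cR_p(\Spec A[1/g])$, whose homotopy groups are
  $A[1/g]\otimes\pi_i\Sph$. Since $A$ is torsion-free and $\pi_i\Sph$ is
  finite for $i>0$, we find
  \begin{equation}
    \pi_0\widehat{\cR}_p(W)=A^\wedge_p,\qquad
    \pi_i\widehat{\cR}_p(W)=A\otimes(\pi_i\Sph)_{(p)}\quad (i>0).
  \end{equation}
  Now form the pullback of $E_\infty$-rings
  \begin{equation}
    \cR(W) = A\times_{\prod_pA^\wedge_p}\prod_p\widehat{\cR}_p(W).
  \end{equation}
  The right-hand map is the truncation to $\pi_0$. Thus $\cR(W)$ is
  connective with $\pi_0\cR(W)=A$, and for $i>0$ we have
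  $\pi_i\cR(W)=\prod_pA\otimes(\pi_i\Sph)_{(p)}=A\otimes\pi_i\Sph$. These
  homotopy presheaves are quasi-coherent, so $\cR$ satisfies descent on
  affine open sets and defines a flat lift.
\end{proof}

\subsection{Coordinates on an acyclic surface}

Near $Z_j$, the functions $u_j$ and $1+t_j$ are toric coordinates, while
$u_j$ and $t_j$ are not. We interpolate between the two pairs by replacing
$t_j$ with $t_j+\psi^p$, where $\psi$ plays the role of a cutoff function.
In characteristic $p$ the cutoff contributes nothing to the Jacobian.

\begin{proposition}
  \label{prop:existence}
  If $\Sigma$ is acyclic, then $U_\Sigma$ has a flat lift.
\end{proposition}

\begin{proof}
  We may assume $r\geq1$. Fix a prime $p$. Let $w_j$ be the vector with
  $\langle u_j,w_j\rangle=0$ and $\langle t_j,w_j\rangle=1$, and let
  $\chi_0$ be the inclusion of the monomials in $K^\times$. For
  $j=1,\dots,r$ define in turn
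  \begin{equation}
    \label{eq:steps}
    \begin{gathered}
      \tau_j=\chi_{j-1}(t_j),\qquad
      \psi_j=(e_jh_1\cdots h_{j-1})^{c},\qquad
      h_j=1+\psi_j^p/\tau_j,\\
      \chi_j(m)=\chi_{j-1}(m)\,h_j^{\langle m,w_j\rangle},
    \end{gathered}
  \end{equation}
  where $e_j$ is as in Lemma \ref{lem:separate} and $c$ is large. We will
  show that $\chi=\chi_r$ is toric along the fiber over $p$, so that
  Proposition \ref{prop:primes} applies.

  The first step is to locate the zeros of the $h_j$. We have
  \begin{equation}
    h_j-1=\frac{e_j^{cp}}{t_j}\prod_{l<j}h_l^{\,cp-\langle t_j,w_l\rangle}.
  \end{equation}
  For large $c$ all the exponents are positive. The first factor is regular
  on $U_j$, where $t_j$ is a unit, and it is divisible by $u_l$ on $U_l$ for
  $l\neq j$. By induction we obtain:
  \begin{itemize}
  \item[(a)] $h_j$ is regular on $U_\Sigma$, and $h_j\equiv1 \pmod{u_l}$ on
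    $U_l$ for $l\neq j$;
  \item[(b)] no two of $h_1,\dots,h_r$ have a common zero.
  \end{itemize}

  The second step is to compute the Jacobian on the fiber over $p$. For a
  basis $m,m'$ of $M$, the form
  $\Omega_j=\dlog\chi_j(m)\wedge\dlog\chi_j(m')$ is independent of the basis
  up to sign, and $\Omega_0=\pm\Omega$. We use the basis $u_j,t_j$, for which
  \begin{equation}
    \chi_j(u_j)=\chi_{j-1}(u_j),\qquad \chi_j(t_j)=\tau_j+\psi_j^p=\tau_jh_j.
  \end{equation}
  In characteristic $p$ we have $d(\tau_j+\psi_j^p)=d\tau_j$. If
  $\Omega_{j-1}\neq0$, this differential is nonzero, so $h_j$ does not vanish
  identically on the fiber and $\Omega_j=\pm\Omega_{j-1}/h_j$. By induction,
  for every basis $m,m'$,
  \begin{equation}
    \label{eq:jacobian}
    d\chi(m)\wedge d\chi(m')=\pm\frac{\chi(m)\chi(m')}{h_1\cdots h_r}\,\Omega
  \end{equation}
  on the fiber over $p$. Since $\Omega$ vanishes nowhere, it remains to find,
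  at each point $q$ of this fiber, a basis such that $\chi(m)$ and $\chi(m')$
  are regular at $q$ and their product is a unit times $h_1\cdots h_r$.

  The third step is to exhibit these bases. Suppose that $q\in T$. By (b)
  there is a $j$ such that $h_l$ is a unit at $q$ for all $l\neq j$. Then
  $\chi(u_j)$ is a unit and $\chi(t_j)$ is a unit times $h_j$, so the basis
  $u_j,t_j$ works.

  Suppose that $q\in Z_j$. Choose a chart \eqref{eq:charts} with
  $a_i(q)=0$, and work in the local ring at $q$. By (a), the $h_l$ with
  $l\neq j$ are units congruent to $1$ modulo $u=u_j$. Hence
  $\tau_j\equiv t_j$ and $\psi_j\equiv1$ modulo $u$. Up to units, therefore,
  \begin{equation}
    \chi(u_j)=u,\qquad \chi(t_j)=h_j=s+ug
  \end{equation}
  for some regular $g$, where $s=1+t_j$. Take the basis
  $m=u_jt_j^{-i}$, $m'=u_j^{-1}t_j^{i+1}$. If $i=0$, then up to units
  $\chi(m)=a_0$ and $\chi(m')=b_0+g$. If $i\geq1$, then
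  $s+ug=s(1+a_i^ib_i^{i-1}g)$ is a unit times $s$, so up to units
  $\chi(m)=a_i$ and $\chi(m')=b_i$. In both cases these functions are
  regular, and their product $\chi(t_j)$ is a unit times $h_1\cdots h_r$.
\end{proof}

\section{Obstructions from Frobenius}
\label{sec:obstructions}

\subsection{From flat lifts to lifts of Frobenius}
\label{sec:frobenius}

Let $X$ be smooth over $\Z[1/N]$ with a flat lift $\cR$, and let $p\nmid N$.
For an affine open set $W=\Spec A$, the $p$-completion of $KU\otimes\cR(W)$
is a $K(1)$-local $E_\infty$-ring, and by flatness its $\pi_0$ is
$A^\wedge_p$. The ring $\pi_0$ of a $K(1)$-local $E_\infty$-ring has a
natural endomorphism of the form $a\mapsto a^p+p\,\theta(a)$
\cite{mcclure,hopkins}. By naturality these endomorphisms glue to a lift of
the absolute Frobenius on $X\otimes\Z/p^2$.

\begin{remark}
  \label{rem:not-standard}
  For $\Sph[M]$ this lift raises each monomial to the $p$-th power. It sends
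  $(1+t_j)/u_j$ to $(1+t_j^p)/u_j^p$, which modulo $p^2$ has a pole along
  $\{a_0=0\}$. So if $\Sigma$ is not empty, no flat lift of $U_\Sigma$
  restricts to $\Spec\Sph[M]$ on $T$.
\end{remark}

For the rest of this section we assume condition (3) of Theorem
\ref{thm:main}. The pair $(Y,D)$, the isomorphism $X_\C\cong U$, and any
finite collection of curves and morphisms are defined over a finitely
generated subring $B\subset\C$. After localizing $B$, we may assume that it
is smooth over $\Z[1/N]$ and that the geometric properties used below hold
in all fibers and commute with base change. A closed point of $\Spec B$
gives a map $B\to k=\overline{\mathbb{F}}_p$, which lifts to the Witt vectors
$W_2(k)$ by smoothness. We obtain a lift $\phi$ of the absolute Frobenius on
$U_{W_2(k)}$.

Write $\phi(g)=g^p+p\,\delta(g)$. On a smooth $W_2(k)$-scheme with a lift of
Frobenius, the divided differential $\xi=d\phi/p$ is a linear map
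$F^*\Omega^1\to\Omega^1$ on the special fiber, given by
\begin{equation}
  \label{eq:xi}
  \xi\bigl(F^*(a\,dg)\bigr)=a^p\bigl(g^{p-1}dg+d\delta(g)\bigr).
\end{equation}
Thus $\xi$ is a right inverse to the Cartier operator. The same holds for its
exterior powers, so $\det\xi$ is not identically zero \cite{btlm}.

\subsection{Three obstructions}

A $(-2)$-curve is a smooth complete rational curve of self-intersection
$-2$.

\begin{lemma}
  \label{lem:trivalent}
  No $(-2)$-curve in $U$ meets three other $(-2)$-curves in $U$ transversely
  at three distinct points.
\end{lemma}

\begin{proof}
  Let $C$ be a $(-2)$-curve, spread out over $W_2(k)$, with local equation
  $z$. If $e$ is a unit, then $\delta(ez)\equiv e^p\delta(z)$ modulo
  $(p,z^p)$. Hence $\delta(z)/z^p$ is a globally defined section of
  $\cO(pC)/\cO$ on the special fiber. This sheaf is filtered by the line
  bundles $\cO(iC)|_C$ for $1\leq i\leq p$, which have negative degree. So
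  the section vanishes, and $\phi(z)=z^p(1+pg)$ for some regular $g$.

  Suppose that $C_0$ meets $C_1,C_2,C_3$ as in the statement. By the previous
  paragraph $\phi$ restricts to a lift of Frobenius on $C_0$. Its divided
  differential is a nonzero section of $\omega_{C_0}^{1-p}$, a line bundle of
  degree $2(p-1)$. A local equation $z$ for $C_i$ restricts to a parameter on
  $C_0$, and $\xi(F^*dz)=z^{p-1}dz+z^pdg$. The section thus has at least
  $3(p-1)$ zeros, which is impossible.
\end{proof}

\begin{lemma}
  \label{lem:definite}
  The intersection form on the components of $D$ is not negative definite.
\end{lemma}

\begin{proof}
  Suppose that it is. Corner blowups preserve this property, so we may assume
  that the components $D_i$ are smooth. Work over $k$, and let
  $E=\Omega^1_Y(\log D)$. By the residue sequence, $E|_{D_i}$ is an extension
  of $\cO$ by $\cO$ on $\PP^1$, so it is trivial.

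  Let $\Delta\geq0$ be the smallest divisor supported on $D$ such that $\xi$
  extends to a map $F^*E\to E(\Delta)$. If $D_i$ occurs in $\Delta$, this map
  is nonzero on $D_i$, and so $\Delta\cdot D_i\geq0$. It follows that
  $\Delta^2\geq0$, whence $\Delta=0$. As $\det E$ is trivial, $\det\xi$ is a
  nonzero constant, and $F^*E\cong E$. Comparing second Chern numbers gives
  $p^2c_2(E)=c_2(E)$, so $c_2(E)=0$.

  On the other hand $c_2(E)$ is the Euler characteristic of $U$, which is
  $\sum k_j$ for any toric model. So the pair is toric, and $D$ supports an
  ample divisor. This is a contradiction.
\end{proof}

\begin{lemma}
  \label{lem:elliptic}
  It is not the case that $D\cdot D_i=0$ for every component $D_i$ of $D$.
\end{lemma}

\begin{proof}
  Suppose otherwise. The period point is trivial, so $\cO(D)|_D\cong\cO_D$.
  Since $H^1(\cO_Y)=0$, the system $|D|$ is a pencil without base points. It
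  defines a relatively minimal genus one fibration $f\colon Y\to\PP^1$ with
  $f^{-1}(\infty)=D$. There are no multiple fibers, because $-K_Y$ is the
  fiber class. A non-reduced fiber would have one of the Kodaira types
  $I_b^*$, $IV^*$, $III^*$, $II^*$, and these are excluded by Lemma
  \ref{lem:trivalent}. Thus $f$ has only finitely many critical points.

  Let $s$ be the coordinate on $\Aff^1=f(U)$. The global functions on
  $U_{W_2(k)}$ are the polynomials in $s$, so $\xi(F^*ds)$ is a multiple of
  $ds$. Hence $\xi$ descends to relative one-forms. Away from the critical
  points these are generated by $\eta=\Omega/ds$, and we may write
  $\xi(F^*\eta)=\sigma\eta$. The function $\sigma$ extends over the finitely
  many critical points, so $\sigma\in k[s]$.

  The action of Frobenius on $R^1f_*\cO_Y\cong\cO(-1)$ is a section of
  $\cO(p-1)$, the Hasse invariant. It does not vanish at $\infty$, because
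  Frobenius acts bijectively on $H^1(D,\cO_D)$. In the trivialization over
  $\Aff^1$ dual to $\eta$, it is therefore a polynomial $H(s)$ of degree
  $p-1$. On a smooth fiber $f^{-1}(c)$ the Cartier operator sends $\eta$ to
  $H(c)^{1/p}\eta$, while by \eqref{eq:xi} it sends $\sigma(c)\eta$ to
  $\eta$. We conclude that $\sigma H=1$ in $k[s]$, which contradicts
  $\deg H>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof-main}

We need a way of recognizing acyclic pairs. The next lemma does not use
condition (3).

\begin{lemma}
  \label{lem:ruling}
  If $D$ has at least three components and one of them has
  self-intersection zero, then $(Y,D)$ is acyclic.
\end{lemma}

\begin{proof}
  The component of square zero is the fiber over $\infty$ of a ruling
  $Y\to\PP^1$. Its two neighbors $S$ and $S'$ are sections. After a corner
  blowup if necessary, the remaining components form a nonempty chain, which
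  lies in a single fiber, say the one over $0$.

  In each reducible fiber the component meeting $S'$ has multiplicity one,
  so the other components can be contracted successively as $(-1)$-curves. A
  $(-1)$-curve either belongs to the boundary or meets it transversely at one
  smooth point. Each contraction therefore undoes a corner blowup or an
  interior blowup. We arrive at a Hirzebruch surface whose boundary consists
  of two fibers and two disjoint sections, and this is a toric pair.

  Corner and interior blowups commute, so we may perform the corner blowups
  first. This gives a toric model. If $S$ and the fiber over $0$ correspond
  to the rays $(1,0)$ and $(0,1)$, all vectors of its seed lie in the first
  quadrant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  If $(Y,D)$ has a toric model with acyclic seed $\Sigma$, then $U$ is the
  complex fiber of $U_\Sigma$ by section \ref{sec:toric-models}. So (1)
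  implies (2) by Proposition \ref{prop:existence}, and (2) implies (3).

  Assume (3), and suppose that $(Y,D)$ is not acyclic. By corner blowdowns we
  may arrange that $D$ is irreducible or has no component of square $-1$.
  Lemmas \ref{lem:definite} and \ref{lem:elliptic} rule out an irreducible
  $D$ with $D^2\leq0$, and also a reducible $D$ all of whose components have
  square at most $-2$. A corner blowup lowers the square of each adjacent
  smooth component by one, and lowers the square of an irreducible $D$ by
  four. So Lemma \ref{lem:ruling} leaves just two cases.
  \begin{itemize}
  \item $D$ is irreducible and $1\leq d=D^2\leq4$. The lattice $D^\perp$ of
    classes orthogonal to the boundary is $K_Y^\perp$, the root lattice of
    type $E_{9-d}$, where $E_5=D_5$.
  \item $D=D_1+D_2$ with $D_1^2=0$ and $D_2^2\leq0$. Then $D_1$ is a fiber of
    a ruling and $K_Y^2=4+D_2^2\leq4$. The lattice
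    $D^\perp=\langle D_1,K_Y\rangle^\perp$ is the root lattice of type
    $D_{8-K_Y^2}$.
  \end{itemize}
  In both cases $D^\perp$ contains a root system of type $D_4$. In both cases
  there is also an effective divisor $L$ with support $D$ that has positive
  degree on each component of $D$, namely $D$ itself or $cD_1+D_2$ for large
  $c$.

  Let $\alpha\in D^\perp$ have square $-2$. We claim that $\alpha$ or
  $-\alpha$ is effective. If not, then
  $h^0(\alpha)=0$ and $h^2(\alpha)=h^0(-D-\alpha)=0$, so Riemann--Roch gives
  $h^1(\alpha)=0$. Since the period point is trivial, there is an exact
  sequence
  \begin{equation}
    H^1(Y,\cO(\alpha))\to H^1(D,\cO_D)\to H^2(Y,\cO(\alpha-D))
    \cong H^0(Y,\cO(-\alpha))^*.
  \end{equation}
  Its outer terms vanish and its middle term does not. This proves the claim.

  An effective divisor of class $\pm\alpha$ is orthogonal to the nef and big
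  divisor $L$. Its components are therefore disjoint from $D$, and by the
  Hodge index theorem and adjunction they are $(-2)$-curves. So the
  $(-2)$-curves in $U$ form an $ADE$ configuration whose root system contains
  $D_4$. Root subsystems of systems of type $A$ are again of type $A$, so the
  configuration has a trivalent vertex. This contradicts Lemma
  \ref{lem:trivalent}.
\end{proof}

The examples listed after Theorem \ref{thm:main} are covered by these
arguments. An irreducible $D$ with $D^2\geq5$ leads to Lemma
\ref{lem:ruling}, and one with $1\leq D^2\leq4$ is the first case above. The
cubic surface falls under the second case once a side of the triangle is
contracted. The elliptic surfaces are excluded by Lemma \ref{lem:elliptic}.

\section{Uniqueness of the ring spectrum}
\label{sec:unique}

\subsection{Associative lifts in dimension two}

The following is an application of standard obstruction theory. We write
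$\Lambda^e=\Lambda\otimes\Lambda^{\mathrm{op}}$, and likewise for ring
spectra.

\begin{proposition}
  \label{prop:rigid}
  Let $\Lambda$ be a torsion-free ring of projective dimension at most two
  over $\Lambda^e$. Let $R$ and $R'$ be connective $E_1$-rings whose integral
  homology rings are $\Lambda$, concentrated in degree zero. Then
  $R\simeq R'$ as $E_1$-rings.
\end{proposition}

\begin{proof}
  A connective spectrum whose homology is torsion-free and concentrated in
  degree zero is flat over $\Sph$ \cite[\S 7.2.2]{ha}. So both $R$ and $R'$
  have homotopy groups $\Lambda\otimes\pi_i\Sph$.

  We lift the map $R\to\Lambda=\tau_{\leq0}R'$ through the Postnikov tower of
  $R'$. For $i\geq1$, the map $\tau_{\leq i}R'\to\tau_{\leq i-1}R'$ is a
  square-zero extension \cite[Corollary 7.4.1.28]{ha}. The obstruction to
  lifting through it lies in $\Ext^{i+1}_{R^e}(I,\pi_iR')$, where $I$ is the
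  fiber of the multiplication $R\otimes R\to R$ \cite[Theorem 7.3.5.1]{ha}.
  The bimodule $\pi_iR'$ is discrete, so it is a module over
  $\pi_0R^e=\Z\otimes R^e=\Lambda^e$. Moreover $\Z\otimes I$ is the kernel of
  $\Lambda\otimes\Lambda\to\Lambda$. Hence the obstruction group is
  \begin{equation}
    \Ext^{i+1}_{\Lambda^e}(\Z\otimes I,\pi_iR')
    \cong\Ext^{i+2}_{\Lambda^e}(\Lambda,\pi_iR')=0.
  \end{equation}
  We obtain a map $R\to R'$ that is the identity on $\pi_0$. By flatness it
  is an equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

Let $\Lambda=\End(P)$, a torsion-free ring. The bundle $P\boxtimes P^\vee$ is
tilting on $U_\Sigma\times U_\Sigma$. The resulting equivalence with
$\Lambda^e$-modules takes the structure sheaf of the diagonal, which is a
perfect complex, to $\Lambda$. The diagonal has codimension two, and $\Omega$
trivializes the determinant of its normal bundle. Therefore
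\begin{equation}
  \RHom_{\Lambda^e}(\Lambda,\Lambda^e)\cong
  R\Gamma(U_\Sigma,P\otimes P^\vee)[-2]=\Lambda[-2].
\end{equation}
As $\Lambda$ is perfect over $\Lambda^e$, it has projective dimension two, and
Proposition \ref{prop:rigid} applies.

The obstructions to lifting $P$ through the Postnikov tower of $\cU$ lie in
the groups $H^{i+2}(U_\Sigma,P\otimes P^\vee\otimes\pi_i\Sph)$ for $i\geq1$.
These vanish by Lemma \ref{lem:tilting}, so $P$ lifts to a vector bundle $\cP$
on $\cU$. For a quasi-coherent sheaf $\mathcal{F}$ on $\cU$, the spectral
sequence
\begin{equation}
  H^a(U_\Sigma,P^\vee\otimes\pi_b\mathcal{F})\Longrightarrow
  \pi_{b-a}\RHom(\cP,\mathcal{F})
\end{equation}
is concentrated in the columns $a=0,1$, so it degenerates. If
$\RHom(\cP,\mathcal{F})=0$, then $\RHom(P,\pi_b\mathcal{F})=0$ for all $b$, and
hence $\mathcal{F}=0$. Thus $\cP$ is a compact generator, and
$\Perf(\cU)\simeq\Perf(R')$ for $R'=\End(\cP)$.

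Taking $\mathcal{F}=\cP$ gives $\pi_bR'=\Lambda\otimes\pi_b\Sph$. So $R'$ is
flat over $\Sph$ with homology $\Lambda$, and $R\simeq R'$ by Proposition
\ref{prop:rigid}. If all $k_j=1$ and $P=\cO$, we may take $\cP$ to be the
structure sheaf, and then $R'$ is an $E_\infty$-ring. \qed

\begin{remark}
  For a single ray with $k_1=1$ we have $\Lambda=\Z[u,w][(uw-1)^{-1}]$.
  Pascaleff \cite{pascaleff} computes the wrapped Floer cohomology of a
  Lagrangian section of the mirror in this case. All generators have degree
  zero, and the signed counts of triangles are the binomial coefficients that
  give this ring. By Proposition \ref{prop:rigid}, any connective $E_1$-ring
  refining his computation is $\Sph[u,w][(uw-1)^{-1}]$.
\end{remark}

\section{Acyclic cluster algebras}
\label{sec:cluster}

In higher dimensions the divisors outside the torus meet one another. With
principal coefficients, however, the corrections \eqref{eq:steps} can all be
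made at once.

Let $(b_{ij})$ be a skew-symmetrizable integer matrix of size $n$. Draw an
arrow $i\to j$ when $b_{ij}>0$, and assume that there is no oriented cycle. By
Berenstein--Fomin--Zelevinsky \cite[Corollary 1.21]{bfz}, the algebra $A$ of
Theorem \ref{thm:cluster} is generated by $x_j$, $x_j'$ and $y_j^{\pm1}$,
subject to the relations
\begin{equation}
  \label{eq:exchange}
  x_jx_j'=y_j\prod_{i\to j}x_i^{b_{ij}}+\prod_{j\to i}x_i^{-b_{ij}}.
\end{equation}
Put $X=\Spec A$ and $t_j=y_j\prod_ix_i^{b_{ij}}$.

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
  For $q\in X$ let $I=\{i\mid x_i(q)=0\}$. If $j\in I$, then by
  \eqref{eq:exchange} there is an arrow from $I$ to $j$ if and only if there is
  one from $j$ to $I$. An arrow inside $I$ would thus extend to an oriented
  cycle, so there is none.

  Consider the open set where $x_j\neq0$ for all $j\notin I$. It has
  invertible coordinates $x_j,y_j$ for $j\notin I$, together with coordinates
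  $x_i$ and $w_i=(1+t_i)/x_i$ for $i\in I$, subject only to $x_iw_i\neq1$. So
  $X$ is integral and smooth over $\Z$, with the initial torus dense in every
  fiber, and $\Omega=\bigwedge_j(\dlog x_j\wedge\dlog t_j)$ is regular and
  nowhere vanishing.

  Since adjacent variables have no common zero, there is $\psi_j\in A$ that is
  congruent to $1$ modulo $x_j$ and divisible by $\prod_ix_i^{|b_{ij}|}$. Fix a
  prime $p$, and put
  \begin{equation}
    s_j=t_j+\psi_j^p,\qquad h_j=s_j/t_j\in A.
  \end{equation}
  Let $\chi$ send the standard basis of $\Z^{2n}$ to
  $x_1,\dots,x_n,s_1,\dots,s_n$. On the fiber over $p$ we have
  $ds_j=dt_j\neq0$, and so $\dlog s_j=h_j^{-1}\dlog t_j$.

  At a point $q$ of this fiber, use the basis of $\Z^{2n}$ whose image consists
  of
  \begin{equation}
    x_j\ \ (1\leq j\leq n),\qquad s_i/x_i\ \ (i\in I),\qquad
    s_j\prod_{i\in I}x_i^{-b_{ij}}\ \ (j\notin I).
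  \end{equation}
  The functions in the second group equal $w_i+(\psi_i^p-1)/x_i$, and those in
  the third group are units times $h_j$. So all are regular at $q$. For
  $i\in I$ the monomial $t_i$ is a unit at $q$, so the product of all $2n$
  functions is a unit times $h_1\cdots h_n$. The wedge of their logarithmic
  differentials is $\pm\Omega/(h_1\cdots h_n)$ on the fiber. The wedge of their
  differentials is therefore a unit times $\Omega$. Hence $\chi$ is toric at
  $q$, and Proposition \ref{prop:primes} gives a flat lift of $X$. Its ring of
  global sections is the required $E_\infty$-ring.
\end{proof}

\end{document}
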